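\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\post}{\mathit{post}}
\newcommand{\jump}{\mathit{jump}}
\newcommand{\delay}{\mathit{delay}}

\begin{document}

\title{A Myhill-Nerode Characterization of Complementation for One-Clock Timed Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Complementation of one-clock timed automata}
\institute{}
\maketitle

\begin{abstract}
We give a Myhill-Nerode style characterization of the nondeterministic one-clock timed automata that can be complemented.
The complement is accepted by a timed automaton if and only if, wherever a rejected word is cut in two, a bounded number of timestamps of the prefix account for the rejection.
This holds exactly for automata with strict guards, and for all one-clock automata when sets of words of measure zero are ignored.
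In both settings, finitely ambiguous automata can be complemented, and a complement can be computed whenever one exists.
For arbitrary guards and in the exact semantics, we prove that complementability is undecidable, and that a language is deterministic whenever both it and its complement are accepted by one-clock automata.
\end{abstract}

\section{Introduction}

The Myhill-Nerode theorem describes regular languages without mentioning automata.
Cut a word into a prefix \(u\) and a suffix \(v\), and ask what must be known about \(u\) to tell whether \(uv\in L\).
The language is regular precisely when a bounded amount of information is enough.
Thus the obvious obstacle to building a finite automaton is the only one.

We look for a statement of this kind for the complementation of timed automata.
Alur and Dill~\cite{AD94} observed that timed automata are not closed under complement, and their example has one clock.
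To accept its complement, an automaton would have to remember unboundedly many timestamps.
Otherwise a forgotten timestamp can be shifted, producing a word that is wrongly accepted.
This has become the standard argument against the existence of a complement.
Whether it is complete, that is, whether a complement exists whenever the argument does not apply, has to our knowledge remained unknown even for one clock.

Characterizations in the style of Myhill and Nerode have mostly concerned deterministic automata.
Maler and Pnueli~\cite{MP04}, Boja\'nczyk and Lasota~\cite{BL12} and Waga~\cite{Waga23} treat deterministic models with any number of clocks.
Doveri, Ganty and Srivathsan~\cite{DGS26}, whose work is our starting point, obtain a canonical automaton for deterministic one-clock languages and show how to learn it.
The result closest to ours is due to Clemente, Lasota and Pi\'orkowski~\cite{CLP20}.
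They show that a nondeterministic one-clock automaton can be determinized if and only if each of its residual languages depends on a bounded number of timestamps.
This does not settle complementation, because a complement automaton may guess which timestamps will matter.

For complementation itself, there are classes that are closed by design, such as event-clock automata~\cite{AFH99}.
Tripakis~\cite{Tripakis06} and Finkel~\cite{Finkel06} showed that complementability is undecidable in general.
Their proofs rest on the undecidability of universality, which fails for one clock~\cite{OW04}.

Related questions have been studied for register automata that compare data for equality.
Klin, Lasota and Toru\'nczyk~\cite{KLT21} proved that a data language is deterministic if both it and its complement are accepted by nondeterministic automata without guessing.
Colcombet~\cite{Colcombet15} raised the question of complementing unambiguous automata.

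\paragraph{Our contributions.}
We say that a set \(S\) of timestamps of \(u\) \emph{supports} the rejection of \(uv\) if the word stays rejected under every deformation of \(u\) that keeps \(S\) in place.
Our main result, Theorem~\ref{thm:main}, is that a one-clock language can be complemented if and only if
\[
\exists k\ \ \forall u\ \ \forall v \text{ with } uv\notin L\ \ \exists S,\ |S|\le k:\quad S\text{ supports }(u,v)\enspace.
\]
Exchanging the last two quantifiers gives the condition of~\cite{CLP20} for determinization.
The theorem holds exactly for automata with strict guards.
It holds for all one-clock automata if sets of measure zero are disregarded.
For the exact complementation of automata with non-strict guards we prove only necessity, and sufficiency remains open.

The difficulty is that the condition speaks of one word and one cut at a time, while an automaton must forget timestamps at every step and can never recover them.
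We resolve this with an invariant, \emph{coherence}, that survives any number of rounds of forgetting with no loss in its parameters.

We then show that supports of size one force determinism (Theorem~\ref{thm:one}).
Hence, for one-clock automata with arbitrary guards, nondeterministic and co-nondeterministic implies deterministic.
This fails as soon as the complement is allowed a second clock.
Finally, we give a procedure that finds a complement whenever one exists in either setting of Theorem~\ref{thm:main}, and we prove that complementability is undecidable for one clock (Theorems~\ref{thm:compute} and~\ref{thm:undec}).

\section{Background}

\paragraph{Words and Languages.}
A \emph{timed word} over a finite alphabet \(\Sigma\) is a sequence \((t_1\cdot a_1)\cdots(t_n\cdot a_n)\) of letters \(a_i\in\Sigma\), each preceded by a delay \(t_i\in\mathbb{R}_{\ge0}\).
We write \(u^{-1}L=\{v\mid uv\in L\}\).
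A word is \emph{generic} if no sum \(t_i+\dots+t_j\) with \(i\le j\) is an integer.

\paragraph{Timed Automata.}
A \emph{timed automaton} (TA) has finitely many states and clocks, an initial state and a set of final states.
Clocks start at \(0\).
A transition carries a letter, a guard and a set of clocks to be reset.
A guard is a conjunction of constraints \(x\bowtie c\), with \(c\in\mathbb{N}\) and \({\bowtie}\in\{<,\le,=,\ge,>\}\).
Automata are nondeterministic unless stated otherwise, and a language is \emph{deterministic} if a deterministic TA accepts it.
A TA is \emph{open} if its guards use only \(<\) and \(>\).
A \(1\)-TA is a TA with one clock.

In our constructions we allow Boolean combinations of constraints \(x\bowtie c\) and \(x-x'\bowtie c\) as guards.
These can be eliminated without adding clocks and without losing determinism, by keeping the truth values of the constraints \(x-x'\bowtie c\) in the state~\cite{BPDG98}.

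\paragraph{Configurations.}
Throughout, \(\Aa\) is a \(1\)-TA with states \(Q\), initial state \(q_I\), constants at most \(K\) and language \(L\).
Put \(M=K+1\).
Guards do not distinguish values above \(K\), so we stop the clock at \(M\) and take \(C=Q\times[0,M]\) as the set of \emph{configurations}.
For \(I\subseteq C\), let \(\delay_t(I)=\{(q,\min(y+t,M))\mid(q,y)\in I\}\).
Let \(\jump_a(I)\) be the set of configurations reached from \(I\) by an \(a\)-transition with no delay, and let \(\post_{(t\cdot a)}=\jump_a\circ\delay_t\).

We write \(X(u)\) for the set of configurations reached by reading \(u\) from \((q_I,0)\), and \(Z(v)\) for the set of configurations from which \(v\) is accepted.
Thus
\begin{equation}\label{eq:cut}
uv\in L\iff X(u)\cap Z(v)\ne\emptyset\enspace.
\end{equation}
We also put \(\Ll(I)=\{v\mid I\cap Z(v)\neq\emptyset\}\), so that \(\Ll(X(u))=u^{-1}L\).

The \emph{phase} of a number is its fractional part.
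The set of \emph{types} is \(\Gamma=Q\times\{0,\dots,K\}\).
For \(\tau=(q,j)\) and \(\varphi\in(0,1)\), we denote the configuration \((q,j+\varphi)\) by \((\tau,\varphi)\), and we put \(I_\tau=\{\varphi\in(0,1)\mid(\tau,\varphi)\in I\}\).
Two configurations are \emph{\(\varepsilon\)-close} if they have the same state and their values differ by less than \(\varepsilon\).
When \(\Aa\) is open, a transition that can be taken from \(c\) after a delay \(t\) can also be taken from all configurations near \(c\), and its result varies continuously.
In particular, \(Z(v)\) is then an open subset of \(C\).

\paragraph{Two Notions of Complement.}
In the \emph{exact} semantics, every timed word is called \emph{admissible}.
In the \emph{almost-everywhere} semantics, only generic words are admissible.
We say that \(L\) is \emph{complementable} if there is a TA that accepts an admissible word \(w\) if and only if \(w\notin L\).

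For a fixed sequence of letters, the non-generic delay vectors lie on a locally finite family of hyperplanes, and acceptance by a TA is constant on each open cell between them.
So two automata agree on generic words precisely when they disagree on a set of measure zero.
Ignoring such sets is in the spirit of robust timed automata~\cite{GHJ97}; see also~\cite{OW03}.

\section{Supports and Sensitivity}\label{sec:supports}

We first make precise what it means to shift the timestamps of a prefix.
We use the timed automorphisms of~\cite{BL12,CLP20}, normalized so that the end of the prefix stays in place.

A \emph{deformation} is an increasing bijection \(\pi:\mathbb{R}\to\mathbb{R}\) with \(\pi(0)=0\) and \(\pi(y+1)=\pi(y)+1\) for all \(y\).
It is determined by its restriction to \((0,1)\), with which we identify it.
It acts on configurations by \(\pi(q,y)=(q,\pi(y))\).
The \emph{ages} of \(u=(t_1\cdot a_1)\cdots(t_n\cdot a_n)\) are the numbers \(\alpha_i=t_{i+1}+\dots+t_n\) for \(0\le i\le n\).
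The \emph{phases of \(u\)} are the phases of its ages.
The word \(\pi u\) has the same letters as \(u\) and has ages \(\pi(\alpha_i)\).

\begin{lemma}\label{lem:deform}
In any TA, a sequence of transitions is a run on \(u\) ending with clock valuation \(\nu\) if and only if it is a run on \(\pi u\) ending with \(\pi\circ\nu\).
In particular, \(X(\pi u)=\pi X(u)\).
\end{lemma}
\begin{proof}
Each tested clock value has the form \(\alpha_i-\alpha_j\), and \(\alpha_i\bowtie\alpha_j+c\) is equivalent to \(\pi(\alpha_i)\bowtie\pi(\alpha_j)+c\).
Each final clock value is an age.
\qed
\end{proof}

A deformation of \(u\) can therefore be noticed only through a suffix that has not been deformed with it.

\begin{definition}[support, sensitive interval]
Let \(uv\) be admissible and not in \(L\).
A set \(S\) of phases of \(u\) \emph{supports} \((u,v)\) if \((\pi u)v\notin L\) for every deformation \(\pi\) that fixes \(S\) pointwise and makes \((\pi u)v\) admissible.
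An open interval \(J\subseteq(0,1)\) is \emph{sensitive} for \((u,v)\) if there is a deformation \(\pi\), equal to the identity outside \(J\), such that \((\pi u)v\) is admissible and belongs to \(L\).
\end{definition}

Both notions depend on \(L\) alone.
They are analogues of certificates and sensitive blocks of Boolean functions~\cite{Nisan91}.

\begin{example}\label{ex:two}
Call the first letter that comes more than one time unit after a given letter its \emph{follower}.
\begin{enumerate}
\item Let \(L_1\) consist of the words in which some \(a\) has a \(b\) as its follower.
Let \(u\) have \(n\) letters \(a\), at distinct times within half a time unit.
For each of them, let \(v\) have an \(a\) just over one time unit later, followed very closely by a \(b\).
Then \(uv\notin L_1\).
Postponing any one of the first \(n-1\) letters by a suitable small amount gives a word of \(L_1\), so there are \(n-1\) disjoint sensitive intervals.
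\item Let \(L_2\) consist of the words whose last letter is the follower of some \(a\).
A word is rejected when no \(a\) falls in a window determined by its last two letters.
The phases of the nearest \(a\) of \(u\) on each side of this window form a support of size at most two.
Indeed, two clocks accept the complement, by guessing the nearest \(a\) on each side.
Which two letters matter depends on the suffix.
\end{enumerate}
\end{example}

The next proposition is the argument of Alur and Dill in general form.

\begin{proposition}\label{prop:necessary}
If \(L\) is complemented by a TA with \(k\) clocks, then \((u,v)\) has a support of size at most \(k\) whenever \(uv\) is admissible and not in \(L\).
A pair with a support of size at most \(k\) has at most \(k\) pairwise disjoint sensitive intervals.
\end{proposition}
\begin{proof}
Take an accepting run of the complement automaton on \(uv\), and let \(S\) be the set of phases of its clocks after \(u\).
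If \(\pi\) fixes \(S\), then by Lemma~\ref{lem:deform} the same state and valuation are reached on \(\pi u\), and so \((\pi u)v\) is accepted too.
For the second claim, every sensitive interval contains a point of every support.
\qed
\end{proof}

We end the section with two facts that are proved in Appendix~\ref{app:supports}.
The first says that admissibility can always be restored.

\begin{lemma}\label{lem:nudge}
Let \(uv\) be admissible, and let \(\pi\) be the identity outside an open set \(O\subseteq(0,1)\).
There are deformations \(\pi'\), arbitrarily close to \(\pi\) and equal to the identity outside \(O\), such that \((\pi'u)v\) is admissible.
\end{lemma}

The second reads sensitivity off the automaton.
For disjoint sets \(G,Z\subseteq C\), a \emph{crossing} of \((G,Z)\) is a closed interval with one endpoint in \(G_\tau\) and the other in \(Z_\tau\), for the same type \(\tau\).

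\begin{lemma}\label{lem:crossing}
Let \(uv\) be admissible and not in \(L\).
Every sensitive interval contains a crossing of \((X(u),Z(v))\).
If \(\Aa\) is open, every open subinterval of \((0,1)\) that contains such a crossing is sensitive.
\end{lemma}

\section{Coherent Sets of Configurations}\label{sec:coherent}

In this section we assume that \(\Aa\) is open, and that no pair \((u,v)\), with \(uv\) admissible and not in \(L\), has more than \(k\) pairwise disjoint sensitive intervals.
We put \(h=k+1\).

A complement automaton cannot store \(X(u)\), so it will store a larger and simpler set.
For a finite set \(S\subseteq(0,1)\), the \emph{gaps} of \(S\) are the connected components of \((0,1)\setminus S\).
For \(G\subseteq C\), define
\[
G^S=\bigcup\{\pi G\mid \pi\text{ fixes }S\text{ pointwise}\}\enspace.
\]
In other words, \(G^S\) is obtained from \(G\) by adding \(\{\tau\}\times J\) whenever a gap \(J\) meets \(G_\tau\).

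It is natural to replace \(X(u)\) by \(X(u)^S\), where \(S\) is a support.
However, this can be done only once.
The new set stands for infinitely many prefixes.
Each of them has a small support at the next cut, but they need not have one in common.
The following definition ensures that they do.
It asks that any \(h\) elements of the set can be realized, approximately, by a single prefix.

\begin{definition}[coherent set]
A set \(G\subseteq C\) is \emph{coherent} for a word \(v\) if
\begin{itemize}
\item[(i)] \(G\cap Z(v)=\emptyset\), and
\item[(ii)] for all \(F\subseteq G\) with \(|F|\le h\) and all \(\varepsilon>0\), there is a word \(u\) such that \(uv\) is admissible, \(X(u)\subseteq G\), and every element of \(F\) is \(\varepsilon\)-close to an element of \(X(u)\).
\end{itemize}
\end{definition}

By (i) and~\eqref{eq:cut}, the words \(u\) in (ii) satisfy \(uv\notin L\).

\begin{lemma}\label{lem:post}
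If \(G\) is coherent for \((t\cdot a)v\), then \(\post_{(t\cdot a)}(G)\) is coherent for \(v\).
\end{lemma}
\begin{proof}
Condition (i) is immediate.
For (ii), let \(F\subseteq\post_{(t\cdot a)}(G)\) with \(|F|\le h\), and let \(\varepsilon>0\).
Choose a predecessor in \(G\) for each \(c\in F\).
Since \(\Aa\) is open, there is \(\delta>0\) such that every configuration \(\delta\)-close to the predecessor of \(c\) has a successor \(\varepsilon\)-close to \(c\).
Apply (ii) for \(G\) to the predecessors and to \(\delta\), obtaining a word \(u\).
Then \(u(t\cdot a)\) is as required.
\qed
\end{proof}

To preserve coherence when passing from \(G\) to \(G^S\), we need every gap to contain already all the short patterns that filling it would create.
Say that a type \(\tau\) \emph{occurs} in an open interval \(J\) if \(G_\tau\cap J\neq\emptyset\).
Call \(J\) \emph{rich} if, for every sequence \(\tau_1,\dots,\tau_m\) of \(m\le h\) types occurring in \(J\), repetitions allowed, there are phases \(\varphi_1<\dots<\varphi_m\) in \(J\) with \(\varphi_i\in G_{\tau_i}\).
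The next lemma uses an induction on the alphabet, familiar from the study of subwords~\cite{Simon75}.

\begin{lemma}\label{lem:rich}
For any \(G\subseteq C\), every open subinterval of \((0,1)\) can be divided, by removing finitely many points, into at most \(h^{|\Gamma|}\) rich open intervals.
\end{lemma}
\begin{proof}
We show that \(h^\gamma\) intervals suffice when at most \(\gamma\) types occur in \(J=(p_0,\beta)\).
There is nothing to do if \(J\) is rich, which covers the case \(\gamma=0\).
Otherwise, let \(\tau_1,\dots,\tau_m\) be a sequence for which richness fails.
Put \(p_i=\inf\bigl(G_{\tau_i}\cap(p_{i-1},\beta)\bigr)\), with \(\inf\emptyset=\beta\).

If \(p_m<\beta\), we can choose \(\varphi_m,\dots,\varphi_1\), in this order, with \(\varphi_i\in G_{\tau_i}\cap(p_{i-1},\beta)\) and \(\varphi_i<\varphi_{i+1}\), because \(p_i<\varphi_{i+1}\).
This contradicts the choice of the sequence, so \(p_m=\beta\).
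Hence the points \(p_i\) divide \(J\) into at most \(h\) intervals \((p_{i-1},p_i)\).
The type \(\tau_i\) does not occur in the \(i\)-th one, so the induction hypothesis applies to each of them.
\qed
\end{proof}

We come to the main result of this section.
Its bound does not depend on \(G\), and the same \(h\) appears in the hypothesis and in the conclusion.

\begin{proposition}\label{prop:fill}
If \(G\) is coherent for \(v\), then there is a set \(S\) with at most \(h^{|\Gamma|+1}\) gaps such that \(G^S\) is coherent for \(v\).
\end{proposition}
\begin{proof}
We first show that \((G,Z(v))\) does not have \(h\) pairwise disjoint crossings.
Suppose it does, and enlarge them to pairwise disjoint open intervals \(J_1,\dots,J_h\subseteq(0,1)\).
Each crossing has an endpoint that comes from a configuration of \(G\).
Apply (ii) to these \(h\) configurations, with \(\varepsilon\) small.
We obtain an admissible word \(uv\notin L\) such that each \(J_i\) contains a crossing of \((X(u),Z(v))\).
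By Lemma~\ref{lem:crossing} all the \(J_i\) are sensitive, contrary to our assumption.

A family of compact intervals with no \(k+1\) pairwise disjoint members can be pierced by \(k\) points.
This is Gallai's classical observation.
For a finite family, one repeatedly picks the leftmost right endpoint among the intervals not yet pierced, and the general case follows by compactness of \([0,1]^k\).
Let \(S_0\subseteq(0,1)\) be a set of at most \(k\) points that meets every crossing.
It has at most \(h\) gaps.
By Lemma~\ref{lem:rich} we can extend it to a set \(S\) with at most \(h^{|\Gamma|+1}\) gaps, all of them rich.
No gap of \(S\) meets both \(G_\tau\) and \(Z(v)_\tau\), since it would then contain a crossing.
So \(G^S\) satisfies (i).

For (ii), let \(F\subseteq G^S\) with \(|F|\le h\), and let \(\varepsilon>0\).
The elements of \(F\) with phase in \(S\cup\{0\}\) belong to \(G\).
Move the others by less than \(\varepsilon/3\) within their gaps, so that their phases become pairwise distinct, and call the resulting set \(F_1\).
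Let \((\tau_1,\psi_1),\dots,(\tau_m,\psi_m)\) be the elements of \(F_1\) with phase in a given gap \(J\), where \(\psi_1<\dots<\psi_m\).
Each \(\tau_i\) occurs in \(J\), so there are \(\varphi_1<\dots<\varphi_m\) in \(J\) with \((\tau_i,\varphi_i)\in G\).
There is one deformation \(\pi\) that fixes \(S\) and, in all gaps at once, sends each \(\varphi_i\) to \(\psi_i\).
Hence \(F_1=\pi F_0\) for a set \(F_0\subseteq G\) with \(|F_0|\le h\).

Since \(\pi\) is uniformly continuous, condition (ii) for \(G\) and \(F_0\) gives a word \(u\) such that \(uv\) is admissible, \(X(u)\subseteq G\), and every element of \(F_1\) is \(\varepsilon/3\)-close to an element of \(\pi X(u)\).
By Lemma~\ref{lem:nudge} there is a deformation \(\pi'\), within \(\varepsilon/3\) of \(\pi\) and fixing \(S\), such that \((\pi'u)v\) is admissible.
Then \(X(\pi'u)=\pi'X(u)\subseteq G^S\), and every element of \(F\) is \(\varepsilon\)-close to an element of \(X(\pi'u)\).
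\qed
\end{proof}

\section{From Sets of Configurations to Automata}\label{sec:automata}

In this section \(\Aa\) is again an arbitrary \(1\)-TA.
Call \(G\subseteq C\) \emph{\(g\)-simple} if \(G=G^S\) for some \(S\) with at most \(g\) gaps.
Such a set consists of at most \(2|\Gamma|g\) intervals, and we would like to keep their endpoints in clocks.
The endpoints need not correspond to moments at which a letter was read, so a clock may have had no occasion to be reset.
We therefore store only the part of each interval that is needed to cover the successors of the previously stored set.
Every endpoint is then either inherited or an integer, and one fresh clock accounts for the latter.
Appendix~\ref{app:automata} gives the construction and proves the two propositions below.

\begin{proposition}\label{prop:track}
For every \(g\ge1\) we can compute a TA \(\Bb_g\), with \(4|\Gamma|g+1\) clocks, that accepts no word of \(L\) and has the following property.
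It accepts \((t_1\cdot a_1)\cdots(t_n\cdot a_n)\) whenever there are \(g\)-simple sets \(G_0,\dots,G_n\) such that
\[
(q_I,0)\in G_0,\qquad \post_{(t_i\cdot a_i)}(G_{i-1})\subseteq G_i\ \ (1\le i\le n),\qquad G_n\cap Z(\epsilon)=\emptyset\enspace.
\]
\end{proposition}

A variant of the construction is deterministic.
The resulting criterion is that of Clemente, Lasota and Pi\'orkowski~\cite{CLP20}, who obtain a better bound on the number of clocks.
We include a proof to keep the paper self-contained.

\begin{proposition}[\cite{CLP20}]\label{prop:det}
The language \(L\) is deterministic if and only if there is \(k\) such that every word \(u\) has a set \(S\) of at most \(k\) phases with \((\pi u)^{-1}L=u^{-1}L\) for all \(\pi\) fixing \(S\).
In that case \(4|\Gamma|(k+1)+1\) clocks suffice.
\end{proposition}

\section{Myhill-Nerode Style Characterization}\label{sec:main}

\begin{theorem}[Characterization of complementability]\label{thm:main}
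Let \(L\) be the language of a \(1\)-TA \(\Aa\).
Assume that \(\Aa\) is open or that the semantics is almost-everywhere.
The following are equivalent, where \((u,v)\) ranges over the pairs such that \(uv\) is admissible and not in \(L\).
\begin{itemize}
\item[(a)] \(L\) is complementable.
\item[(b)] For some \(k\), every pair \((u,v)\) has a support of size at most \(k\).
\item[(c)] For some \(k\), every pair \((u,v)\) has at most \(k\) pairwise disjoint sensitive intervals.
\end{itemize}
If \(k\) is the least bound in (c), then the least number of clocks of a complement automaton lies between \(k\) and \(4|\Gamma|(k+1)^{|\Gamma|+1}+1\), where \(|\Gamma|=|Q|(K+1)\).
\end{theorem}
\begin{proof}
Proposition~\ref{prop:necessary} gives (a)\(\Rightarrow\)(b)\(\Rightarrow\)(c) and the lower bound.

Assume (c).
On a generic word no guard is evaluated at an integer.
So, in the almost-everywhere semantics, we may delete the transitions with an equality constraint and make all other constraints strict.
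Thus \(\Aa\) is open in both cases.
Put \(g=(k+1)^{|\Gamma|+1}\).
We show that \(\Bb_g\) accepts every admissible word \(w=(t_1\cdot a_1)\cdots(t_n\cdot a_n)\) outside \(L\).

Let \(v_i\) be the suffix of \(w\) that follows its first \(i\) letters.
The set \(G_0=\{(q_I,0)\}\) is \(g\)-simple, and it is coherent for \(v_0=w\), with \(u=\epsilon\) in (ii).
Given \(G_{i-1}\) coherent for \(v_{i-1}\), Lemma~\ref{lem:post} and Proposition~\ref{prop:fill} give a \(g\)-simple set \(G_i\supseteq\post_{(t_i\cdot a_i)}(G_{i-1})\) that is coherent for \(v_i\).
In particular \(G_n\cap Z(\epsilon)=\emptyset\), and Proposition~\ref{prop:track} applies.
\qed
\end{proof}

The proof of Proposition~\ref{prop:necessary} does not use the finiteness of the set of states.
Hence, in the setting of the theorem, a complement that is accepted with finitely many clocks and unbounded discrete memory is also accepted by an ordinary TA.

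\paragraph{Finite ambiguity.}
An automaton is \emph{finitely ambiguous} if the number of accepting runs on a word is bounded.
The next corollary gives a positive answer to a one-clock analogue of the question of~\cite{Colcombet15}, with a nondeterministic complement.

\begin{corollary}
The language of every finitely ambiguous \(1\)-TA is complementable almost everywhere.
If the automaton is open, it is complementable exactly.
\end{corollary}
\begin{proof}
Suppose that \((u,v)\) has \(m\) pairwise disjoint sensitive intervals.
By Lemma~\ref{lem:crossing}, each contains a crossing.
Choose one deformation \(\pi\) that, inside each interval, moves the endpoint coming from \(X(u)\) onto the endpoint coming from \(Z(v)\).
Then \(X(\pi u)\cap Z(v)\) has at least \(m\) elements, so \((\pi u)v\) has at least \(m\) accepting runs.
Hence \(m\) is bounded and (c) holds.
\qed
\end{proof}

\paragraph{Supports of size one.}
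For the rest of this section, the guards are arbitrary and the semantics is exact.
We show that when supports have size one, a bounded set of phases can be chosen without knowing the suffix.

\begin{theorem}\label{thm:one}
If a language and its complement are both accepted by \(1\)-TAs, then the language is deterministic.
More precisely, if every pair \((u,v)\) with \(uv\notin L\) has a support of size at most one, then \(L\) is accepted by a deterministic TA with \(O(|\Gamma|^2)\) clocks.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:necessary}, it suffices to prove the second statement.
Call \((u,v,\tau,z)\) a \emph{conflict} if \(uv\notin L\), the phase \(z\in Z(v)_\tau\) is not a phase of \(u\), and there are \(\varphi,\varphi'\in X(u)_\tau\) with \(\varphi<z<\varphi'\).
There are no conflicts.
Indeed, a support of size at most one does not contain \(z\), so it misses one of the intervals \([\varphi,z]\) and \([z,\varphi']\).
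A deformation fixing the support can then move \(\varphi\) or \(\varphi'\) onto \(z\), which produces a word of \(L\).

Let \(E(u)\) consist of the least and the greatest element of each nonempty set \(X(u)_\tau\).
Then \(|E(u)|\le2|\Gamma|\).
By Proposition~\ref{prop:det}, it is enough to show that \((\pi u)^{-1}L=u^{-1}L\) whenever \(\pi\) fixes \(E(u)\).

Suppose not.
Since \(E(\pi u)=E(u)\), we may exchange \(u\) and \(\pi u\) if necessary, and assume that \(uv\notin L\) and \((\pi u)v\in L\).
There is then a configuration \((\tau,\psi)\in X(u)\) such that \(z=\pi(\psi)\) belongs to \(Z(v)_\tau\) and differs from \(\psi\).
Neither \(\psi\) nor \(z\) is in \(E(u)\), and both lie strictly between the extremes of \(X(u)_\tau\).
As \((u,v,\tau,z)\) is not a conflict, \(z\) is a phase of \(u\).

Take an open interval around \(z\) that contains no other phase of \(u\).
Let \(\rho\) be the identity outside it, with \(z'=\rho(z)\neq z\).
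If \((\rho u)v\notin L\), then \((\rho u,v,\tau,z)\) is a conflict.
If \((\rho u)v\in L\), then there is a type \(\tau'\) with \(z\in X(u)_{\tau'}\) and \(z'\in Z(v)_{\tau'}\).
Since \(z\notin E(u)\), both \(z\) and \(z'\) lie strictly between the extremes of \(X(u)_{\tau'}\), and \((u,v,\tau',z')\) is a conflict.
Both cases are impossible.
\qed
\end{proof}

The bound does not depend on the automaton for the complement.
Two examples show the limits of the theorem.

\begin{example}
\hspace{0pt}
\begin{enumerate}
\item The language \(L_2\) of Example~\ref{ex:two} is accepted with one clock and its complement with two, but it is not deterministic.
If \(u\) has \(n\) letters \(a\) with distinct ages below one, then moving any one of the first \(n-1\) changes the residual.
So the condition of Proposition~\ref{prop:det} fails.
\item No fixed number of clocks suffices in the conclusion.
Over the letters \(a_1,\dots,a_m,c_1,\dots,c_m\), consider the words that end with some \(c_j\) less than one time unit after the first \(a_j\).
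This language and its complement are accepted with one clock, by guessing \(j\).
After \(a_1\cdots a_m\), read at distinct times within one time unit, the residual depends on each of the \(m-1\) nonzero ages of these letters.
So a deterministic TA needs at least \(m-1\) clocks.
\end{enumerate}
\end{example}

\section{Computing a Complement}\label{sec:compute}

It is not clear how to find a complement by enumerating candidates.
Checking a candidate is a universality problem for an automaton with several clocks, and that problem is undecidable~\cite{AD94}.
Theorem~\ref{thm:main} lets us check condition (c) instead.
A violation of (c) for a given \(k\) is witnessed by \(2(k+1)\) partial runs on a rejected word, so its existence reduces to an inclusion in a one-clock language.
The procedure tries \(k=0,1,2,\dots\) and returns the automaton of Theorem~\ref{thm:main} at the first success.

\begin{theorem}\label{thm:compute}
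In both settings of Theorem~\ref{thm:main}, it is decidable whether (c) holds for a given \(\Aa\) and a given \(k\).
Hence there is a procedure that halts if and only if \(L\) is complementable, and then returns a complement automaton.
\end{theorem}

For arbitrary \(1\)-TAs, no procedure can halt on all inputs.

\begin{theorem}\label{thm:undec}
It is undecidable whether the language of a given \(1\)-TA is complementable, both in the exact and in the almost-everywhere semantics.
\end{theorem}

The proofs are in Appendix~\ref{app:compute}.
The reduction encodes reversed runs of a lossy machine, an idea used in~\cite{CLP20} for determinization.
Our encoding avoids exact time distances, so that it applies to both semantics.

\section{Conclusion}

For one-clock timed automata, the argument of Alur and Dill is the only obstacle to complementation, provided that guards are strict or that null sets are ignored.
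Complementability and determinizability then differ only in the order of two quantifiers.
When the complement needs a single clock, the language is deterministic, whatever the guards.

The main question left open is whether (b) implies (a) in the exact semantics for arbitrary guards.
The set \(G^S\) may contain two types at the same phase although no single prefix reaches both.
The proof of Proposition~\ref{prop:fill} moves them apart, and an equality guard could detect this.
It would also be interesting to know whether supports lead to canonical automata and learning algorithms for complementable languages, as residuals do in the deterministic one-clock case~\cite{DGS26}.

\appendix

\section{Proofs from Section~\ref{sec:supports}}\label{app:supports}

\begin{proof}[of Lemma~\ref{lem:nudge}]
Only the almost-everywhere semantics needs an argument.
Let \(s_1,s_2,\dots\) be the partial sums of the delays of \(v\).
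Deformations preserve the non-integrality of differences of ages, and \(v\) is unchanged.
So \((\pi'u)v\) is generic if and only if no number \(\pi'(\alpha_i)+s_j\) is an integer.
This says that \(\pi'\) maps the phases of \(u\) outside a certain finite set \(Y\).
The phases outside \(O\) are fixed, and they avoid \(Y\) because \(uv\) is generic.
The others are mapped into \(O\) by \(\pi\).
Compose \(\pi\) with a deformation that is close to the identity, equals the identity outside \(O\), and moves these finitely many points off \(Y\).
\qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:crossing}]
Let \(\pi\) witness that \(J\) is sensitive.
By~\eqref{eq:cut} and Lemma~\ref{lem:deform}, there is \(c\in X(u)\) with \(\pi c\in Z(v)\), while \(c\notin Z(v)\).
So \(c\) is moved by \(\pi\).
Hence \(c\) and \(\pi c\) have the same type and have phases in \(J\), which gives a crossing.

Conversely, let \(J\) contain \(\varphi\in X(u)_\tau\) and \(z\in Z(v)_\tau\).
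Take a deformation \(\pi\) that is the identity outside \(J\) and sends \(\varphi\) to \(z\).
If \(\Aa\) is open then \(Z(v)\) is open, so \((\pi'u)v\in L\) for all \(\pi'\) close to \(\pi\).
Lemma~\ref{lem:nudge} provides such a \(\pi'\) that witnesses the sensitivity of \(J\).
\qed
\end{proof}

\section{Proofs from Section~\ref{sec:automata}}\label{app:automata}

Fix \(g\) and put \(P=2|\Gamma|g\).
A \emph{segment} of \(I\subseteq C\) is a maximal nonempty subset of \(I\) of the form \(\{q\}\times D\), with \(D\) an interval.
The \emph{endpoints} of \(I\) are the endpoints of these intervals.

\begin{lemma}\label{lem:hull}
Let \(I\) have finitely many segments, and let \(G\supseteq I\) be \(g\)-simple.
There is a set \(I'\) with \(I\subseteq I'\subseteq G\) that has at most \(P\) segments and whose endpoints are endpoints of \(I\).
\end{lemma}
\begin{proof}
Let \(G=G^S\), where \(S\) has at most \(g\) gaps.
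The numbers with phase in \(S\cup\{0\}\) partition \([0,M]\) into at most \(Mg+1\) points and \(Mg\) open intervals.
For each state, the values in \(G\) form a union of these parts.
So \(G\) has at most \(|Q|(Mg+1)\le P\) segments.
Every segment of \(I\) lies in one segment of \(G\).
Obtain \(I'\) by replacing the part of \(I\) in each segment of \(G\) with its convex hull.
\qed
\end{proof}

\paragraph{Codes.}
We use \(2P+1\) clocks.
A \emph{term} is an expression \(x+c\), where \(x\) is one of these clocks and \(c\in\{0,\dots,M\}\).
A \emph{code} \(\theta\) is a list of at most \(P\) entries.
An entry consists of a state of \(\Aa\) and a formal interval, open or closed at each end, whose two ends are terms.
There are finitely many codes.
For each code \(\theta\) we fix a clock \(x_\theta\) that does not appear in it.

Under a valuation \(\nu\), every formal interval becomes a real interval.
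Let \([\theta]_\nu\subseteq C\) consist of the configurations \((q,\min(y,M))\) such that \(y\) belongs to the interval of an entry with state \(q\).
All terms grow at rate one, so
\begin{equation}\label{eq:delay}
[\theta]_{\nu+t}=\delay_t([\theta]_\nu)\enspace.
\end{equation}
A code is \emph{proper} under \(\nu\) if none of its intervals is empty.

\begin{lemma}\label{lem:code}
If \(\jump_a([\theta]_\nu)\subseteq G\) and \(G\) is \(g\)-simple, then there is a code \(\theta'\), proper under \(\nu'=\nu[x_\theta:=0]\), such that \(\jump_a([\theta]_\nu)\subseteq[\theta']_{\nu'}\subseteq G\).
\end{lemma}
\begin{proof}
The set \(I=\jump_a([\theta]_\nu)\) has finitely many segments.
Each of its endpoints is the value of a term of \(\theta\) or an integer \(c\le M\).
Under \(\nu'\), the terms of \(\theta\) keep their values, and \(c\) is the value of \(x_\theta+c\).
So we can let \(\theta'\) list the segments of the set \(I'\) given by Lemma~\ref{lem:hull}.
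\qed
\end{proof}

Write \(\nu\approx\mu\) if the two valuations satisfy the same constraints \(x\bowtie c\) and \(x-x'\bowtie c\) with \(c\in\{0,\dots,M\}\).
This equivalence has finitely many classes, and each is defined by a guard.

\begin{lemma}\label{lem:guard}
If \(\nu\approx\mu\), then there is a deformation \(\pi\) such that, for all codes \(\theta\), clocks \(x\) and letters \(a\),
\[
\jump_a([\theta]_\mu)=\pi\,\jump_a([\theta]_\nu)\quad\text{and}\quad[\theta]_{\mu[x:=0]}=\pi\,[\theta]_{\nu[x:=0]}\enspace.
\]
Moreover, the same codes are proper under \(\nu[x:=0]\) and \(\mu[x:=0]\).
\end{lemma}
\begin{proof}
The same clocks are at most \(M\) under \(\nu\) and \(\mu\).
These clocks have the same integral parts, and their phases, together with \(0\), are ordered in the same way.
So there is a deformation \(\pi\) that sends their values under \(\nu\) to their values under \(\mu\).
Every term either exceeds \(M\) under both valuations or has values related by \(\pi\).
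Any two terms compare in the same way under both, so the same intervals are empty.
Hence \([\theta]_\mu=\pi[\theta]_\nu\).
The same argument, with the same \(\pi\), applies to \(\nu[x:=0]\approx\mu[x:=0]\).
Finally, \(\jump_a\) commutes with deformations, because they fix the integers.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:track}]
The states of \(\Bb_g\) are the codes.
The initial code has the single entry \((q_I,[x,x])\), for some clock \(x\).
A code is final if it mentions no final state of \(\Aa\).
From \(\theta\) to \(\theta'\) there is an \(a\)-transition that resets \(x_\theta\) and is enabled at \(\nu\) when
\[
\jump_a([\theta]_\nu)\subseteq[\theta']_{\nu[x_\theta:=0]}\enspace.
\]
By Lemma~\ref{lem:guard} this condition defines a union of \(\approx\)-classes.
It is therefore a guard, which we compute by testing one rational valuation in each class.

By~\eqref{eq:delay} and induction, any run of \(\Bb_g\) on \(u\) that ends in \((\theta,\nu)\) satisfies \(X(u)\subseteq[\theta]_\nu\).
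Hence \(\Bb_g\) accepts no word of \(L\).
Now let \(G_0,\dots,G_n\) be as in the statement.
By~\eqref{eq:delay} and Lemma~\ref{lem:code}, we can build a run \((\theta_0,\nu_0),\dots,(\theta_n,\nu_n)\) in which each \(\theta_i\) is proper under \(\nu_i\) and \([\theta_i]_{\nu_i}\subseteq G_i\).
Since \(G_n\cap Z(\epsilon)=\emptyset\), the code \(\theta_n\) is final.
\qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:det}]
If a deterministic TA accepts \(L\), take for \(S\) the phases of its clocks after \(u\) and use Lemma~\ref{lem:deform}.

For the converse, we let deformations act on suffixes.
If the partial sums of the delays of \(v\) are \(s_j\), let \(v^\pi\) have the same letters and the partial sums \(-\pi(-s_j)\).
The map \(v\mapsto v^\pi\) is a bijection.
The proof of Lemma~\ref{lem:deform}, with the numbers \(-s_j\) as ages, shows that \(c\in Z(v)\) if and only if \(\pi c\in Z(v^\pi)\).
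Hence
\begin{equation}\label{eq:equivariant}
\Ll(\pi I)=\Ll(I)^\pi\qquad\text{for all }I\subseteq C\enspace.
\end{equation}
Put \(U(u)=\{c\in C\mid\Ll(\{c\})\subseteq u^{-1}L\}\).
If \(c\in U(u)\) and \(\pi\) fixes the set \(S\) given for \(u\), then
\[
\Ll(\{\pi c\})\subseteq\Ll(X(u))^\pi=\Ll(X(\pi u))=(\pi u)^{-1}L=u^{-1}L\enspace.
\]
So \(U(u)\) is \(g\)-simple for \(g=k+1\).

The deterministic automaton has the same clocks, states and initial state as \(\Bb_g\).
A code is now final if it mentions a final state of \(\Aa\).
On reading \(a\) in state \(\theta\) with valuation \(\nu\), the automaton resets \(x_\theta\), which gives a valuation \(\nu'\).
It moves to the first code \(\theta'\), in a fixed order, that is proper under \(\nu'\) and satisfies
\[
\Ll([\theta']_{\nu'})=\Ll(\jump_a([\theta]_\nu))\enspace.
\]
By Lemma~\ref{lem:guard} and~\eqref{eq:equivariant}, this choice depends only on the \(\approx\)-class of \(\nu\), so guards can express it.

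We show by induction that the run on \(u\) exists and ends in a pair \((\theta,\nu)\) with \(\Ll([\theta]_\nu)=u^{-1}L\).
This is clear for \(u=\epsilon\).
Let \(u'=u(t\cdot a)\) and \(I=\jump_a([\theta]_{\nu+t})\).
By~\eqref{eq:delay} we have \(\Ll(I)=u'^{-1}L\), and so \(I\subseteq U(u')\).
Every set between \(I\) and \(U(u')\) has the same language as \(I\).
Thus Lemma~\ref{lem:code} provides a suitable code \(\theta'\), which completes the induction.
As the last code is proper, it is final if and only if \(\epsilon\in u^{-1}L\).
\qed
\end{proof}

\section{Proofs from Section~\ref{sec:compute}}\label{app:compute}

\begin{proof}[of Theorem~\ref{thm:compute}]
We use the theorem of Ouaknine and Worrell~\cite{OW04}: it is decidable whether the language of a given TA is included in that of a given \(1\)-TA.
As in the proof of Theorem~\ref{thm:main}, we may assume that \(\Aa\) is open.
Put \(h=k+1\).
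By Lemma~\ref{lem:crossing}, condition (c) fails for \(k\) if and only if, for some admissible \(uv\notin L\), the pair \((X(u),Z(v))\) has \(h\) pairwise disjoint crossings.

A \emph{padded word} is a timed word over \(\Sigma\cup\{\#,\triangleright\}\) with exactly one \(\triangleright\), which is preceded only by letters \(\#\).
Its \emph{content} is the timed word formed by its letters from \(\Sigma\), with time measured from \(\triangleright\).
We build a TA \(\Hh\) over padded words that works as follows.
\begin{itemize}
\item It guesses a factorization \(uv\) of the content, with \(u\) nonempty, and simulates \(h\) runs of \(\Aa\) on \(u\), which end in configurations \((q_i,y_i)\).
\item Before the end of \(u\), it resets \(h\) further clocks \(z_i\), each at some letter \(\#\).
\item At the end of \(u\), it checks that \(y_i\) and \(z_i\) lie in the same interval \((j,j+1)\) with \(j\le K\), and that the \(h\) closed intervals between their phases are pairwise disjoint.
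\item It simulates an accepting run of \(\Aa\) on \(v\) from each \((q_i,z_i)\).
\end{itemize}
The contents of the words accepted by \(\Hh\) are precisely the words that have a factorization with \(h\) pairwise disjoint crossings.
Indeed, placing \(\triangleright\) at time \(M\) leaves room for a letter \(\#\) at every age below \(M\).
All constraints of \(\Hh\) are strict.

Let \(\Aa'\) be a \(1\)-TA that accepts a padded word if and only if its content is in \(L\).
In the exact semantics, (c) holds for \(k\) if and only if every word accepted by \(\Hh\) is accepted by \(\Aa'\).

In the almost-everywhere semantics, let \(\Aa'\) also accept when some partial run of \(\Aa\) on the content meets the next letter of \(\Sigma\) with its clock equal to an integer at most \(K\).
This never happens when the content is generic.
Conversely, take a word accepted by \(\Hh\) and rejected by \(\Aa'\).
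A sufficiently small change of its delays preserves acceptance by \(\Hh\), and leaves the partial runs of \(\Aa\) unchanged as sequences of transitions.
So the content can be made generic while staying outside \(L\).
Again, (c) for \(k\) is equivalent to the inclusion.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:undec}]
A \emph{lossy channel machine} has a finite control and one FIFO channel, initially empty.
Each transition writes or reads one message from a finite set, and messages may disappear from the channel at any time.
It is undecidable whether such a machine is \emph{bounded}, that is, whether its reachable channel contents have bounded length~\cite{Mayr03}.
(Mayr proves this for lossy counter machines.
One channel simulates the counters by storing them in unary between distinct separators and rotating its content once per step.)

Given a machine, add a state that can be entered from every state by reading any message, and in which only reads are possible.
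This does not affect boundedness.
A sequence of transitions from the initial state can be executed if and only if it has a \emph{matching}: an order-preserving injection that sends each read to an earlier write of the same message.
In the corresponding execution, the matched pairs that straddle a position are all in the channel at that position.

Let the letters be the transitions, each with a mark from \(\{0,1,\bot\}\).
Let \(R\) be the regular set of the reversals of paths from the initial state in which the reads are marked alternately \(0\) and \(1\).
Let \(L\) consist of the timed words whose untimed part is not in \(R\), together with those in which some read does not have, as its follower (Example~\ref{ex:two}), a write of the same message with the same mark.
A \(1\)-TA accepts \(L\), by resetting its clock at the offending read.

In a word outside \(L\), the map from reads to their followers is nondecreasing.
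Consecutive reads have different marks, and hence different followers.
So this map is a matching of the encoded path.

Suppose that the channel never holds more than \(b\) messages.
After any prefix of a word outside \(L\), the reads of age at most one are still waiting for their followers, so there are at most \(b\) of them.
A TA that assigns a clock to each waiting read accepts exactly the complement of \(L\).

Suppose now that the machine is unbounded, and fix \(n\ge2\).
There is an execution that ends with \(n\) consecutive reads.
Reverse it and mark the reads alternately.
Give each matched write the mark of its read, and give the other writes the mark \(\bot\).
Choose positive delays so that matched letters are exactly one time unit apart.
This can be done from left to right: before a matched write, wait until the oldest waiting read has age one, and before any other letter, wait so little that no waiting read reaches age one.
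Let \(\delta\le 1\) be the least delay, and let \(0<\eta<\delta/10\).
Multiply all delays by \(1+\eta\), and then move each letter by less than \(\eta/4\) to make the word generic.
Each read now has its matched write as its follower, at a distance between \(1+\eta/2\) and \(1+3\eta/2\).
So the word is not in \(L\).

Write this word as \(uv\), where \(u\) consists of the first \(n\) letters.
The ages of the first \(n-1\) letters of \(u\) lie in \((4\eta,1-4\eta)\) and are more than \(8\eta\) apart.
Postpone one of these letters by an amount between \(2\eta\) and \(3\eta\), using a deformation that is the identity at distance \(4\eta\) or more from its age.
By Lemma~\ref{lem:nudge} we can keep the word generic.
The follower of this letter is now the letter after its matched write, if there is one.
That letter is a read, a write marked \(\bot\), or the next matched write, which has the opposite mark.
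So the new word is in \(L\).
Hence \((u,v)\) has \(n-1\) pairwise disjoint sensitive intervals.
Since \(n\) is arbitrary, Proposition~\ref{prop:necessary} shows that \(L\) is not complementable in either semantics.
\qed
\end{proof}

\end{document}
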